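\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Brownian motion in generalized Gaussian potential]{A short proof of the quenched asymptotics for Brownian motion in generalized Gaussian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Chen determined the almost sure growth of $\E_x\exp\{\int_0^tV(B_s)\,ds\}$ when $V$ is a generalized Gaussian field whose covariance has a power singularity, a fractional white noise, or one-dimensional white noise. We give one short proof of all three laws under their original hypotheses. The Cauchy--Schwarz inequality replaces the metric entropy estimate, and a linear confining potential replaces the decomposition by exit times. Eigenvalues are needed only for continuous potentials.
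\end{abstract}

\maketitle

\section{Introduction}

For a sufficiently regular stationary random potential $V$ on $\R^d$, the parabolic Anderson model
\[
\partial_tu=\tfrac12\Delta u+Vu,\qquad u(0,\cdot)=1,
\]
is solved by
\begin{equation}\label{FKrep}
u(t,x)=\E_x\exp\Big\{\int_0^tV(B_s)\,ds\Big\}.
\end{equation}
Here $\E_x,\P_x$ refer to a Brownian motion $B$ started at $x$ and independent of $V$, while $\E,\P$ will refer to $V$. For a centered Gaussian potential with a continuous covariance $\gamma$ vanishing at infinity, Carmona and Molchanov \cite{CM} proved that $\log u(t,x)\sim t\sqrt{2d\gamma(0)\log t}$ almost surely. They raised the problem of covariances with $\gamma(0)=\infty$, and Chen \cite{Chen} solved it. The purpose of this paper is to give a simpler proof of Chen's theorems.

From now on $V$ is a centered Gaussian field indexed by Schwartz functions, with
\[
\Cov(\langle V,\varphi\rangle,\langle V,\psi\rangle)=\iint\gamma(x-y)\varphi(x)\psi(y)\,dx\,dy .
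\]
Fix an even probability density $l\in C_c^\infty(\R^d)$ and put $l_\eps=\eps^{-d}l(\cdot/\eps)$. The stationary field $V_\eps(x)=\langle V,l_\eps(\cdot-x)\rangle$ has a smooth covariance, and we take its continuous version. The integral in \eqref{FKrep} means the continuous version of the $L^2(\P\otimes\P_x)$-limit
\begin{equation}\label{I}
I_t=\lim_{\eps\to0}I_t^\eps,\qquad I_t^\eps=\int_0^tV_\eps(B_s)\,ds;
\end{equation}
see Lemma~\ref{limit}. For $0<\alpha<2$ and $\kappa>0$ write
\[
h_{d,\alpha}(\kappa)=\frac{4-\alpha}{4}\Big(\frac\alpha2\Big)^{\alpha/(4-\alpha)}(2d\kappa)^{2/(4-\alpha)}.
\]

\begin{theorem}[Chen]\label{T1}
Suppose that $\gamma$ is continuous off the origin and bounded on $\{|x|\ge\delta\}$ for each $\delta>0$, and that $\gamma(x)\sim c(\gamma)|x|^{-\alpha}$ as $x\to0$, where $c(\gamma)>0$ and $0<\alpha<2\wedge d$. Let $\kappa(d,\alpha)$ be the least $C$ such that
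\begin{equation}\label{GN}
\iint\frac{f^2(x)f^2(y)}{|x-y|^\alpha}\,dx\,dy\le C\|f\|_2^{4-\alpha}\|\nabla f\|_2^\alpha,\qquad f\in W^{1,2}(\R^d).
\end{equation}
Then, for each $x\in\R^d$,
\[
\lim_{t\to\infty}\frac{\log\E_xe^{I_t}}{t(\log t)^{2/(4-\alpha)}}=h_{d,\alpha}\big(c(\gamma)\kappa(d,\alpha)\big)\qquad\text{a.s.}
\]
\end{theorem}

An example is the Newtonian-type potential $V(x)=\int|x-y|^{-p}W(dy)$, where $W$ is a Brownian sheet and $d/2<p<d\wedge\frac{d+2}2$. Its covariance is $C(d,p)|x|^{d-2p}$, where $C(d,p)=\int|y|^{-p}|y-e|^{-p}dy$ and $|e|=1$.

\begin{corollary}[Chen]
For this potential and $\theta>0$, the conclusion of Theorem~\ref{T1} holds for $\theta V$, with $\alpha=2p-d$ and $c(\gamma)=\theta^2C(d,p)$.
\end{corollary}

Fractional white noise with Hurst index $H=(H_1,\dots,H_d)$ corresponds to
\[
\gamma(x)=C_H\prod_{j=1}^d|x_j|^{2H_j-2},\qquad C_H=\prod_{j=1}^dH_j(2H_j-1).
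\]

\begin{theorem}[Chen]\label{T2}
Let $V$ be fractional white noise with all $H_j\in(\frac12,1)$ and $\alpha:=2d-2\sum_jH_j<2$. Let $\tilde\kappa(d,H)$ be the least constant in \eqref{GN} when the kernel there is changed to $\prod_j|x_j-y_j|^{2H_j-2}$. Then, for each $\theta>0$ and $x\in\R^d$,
\[
\lim_{t\to\infty}\frac{\log\E_xe^{\theta I_t}}{t(\log t)^{2/(4-\alpha)}}=h_{d,\alpha}\big(\theta^2C_H\tilde\kappa(d,H)\big)\qquad\text{a.s.}
\]
\end{theorem}

White noise on the line corresponds to $\gamma=\delta_0$ and $d=\alpha=1$.

\begin{theorem}[Chen]\label{T3}
If $V$ is white noise on $\R$, then, for each $\theta>0$ and $x\in\R$,
\[
\lim_{t\to\infty}\frac{\log\E_xe^{\theta I_t}}{t(\log t)^{2/3}}=\frac12\Big(\frac32\Big)^{2/3}\theta^{4/3}\qquad\text{a.s.}
\]
\end{theorem}

The proof in \cite{Chen}, which builds on \cite{GK,GKM,Chen12}, compares $t^{-1}\log u(t,x)$ with the principal eigenvalue of the singular operator $\frac12\Delta+V$ on a large box. This scheme was adapted to rough noise on the line in \cite{CCGT}, and to white noise mollified at a vanishing scale in \cite{GL}. The latter paper also works only with continuous potentials, but retains an entropy bound. For white noise, eigenvalue asymptotics in $d\le3$ are derived from large deviations in \cite{HL}, the quenched law in $d=2$ is proved in \cite{KPZ}, and finer results in $d=1$ can be found in \cite{KKY}. We know of no proof of Theorem~\ref{T1} or~\ref{T2} other than the original one.

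Our argument differs from \cite{Chen} in three main respects.

\begin{enumerate}
\item \emph{No entropy estimate.} The main difficulty is to bound the expected supremum of $\langle V,g^2\rangle$ over a Sobolev sphere. In \cite[Proposition~2.1, Lemmas~2.2 and~A.3]{Chen} this is done by counting covering balls in a function space. We observe that the bound already follows from exponential integrability at time one, which is needed in any case: the supremum is dominated by an eigenvalue, and that eigenvalue is controlled by one use of Cauchy--Schwarz (Lemma~\ref{CS}). Bounding a spectrum by an averaged Feynman--Kac functional is an old device in the study of the density of states \cite{Pastur}. Here a crude bound of that kind is enough, because concentration supplies the sharp constant.

\item \emph{No singular operator.} The eigenvalue bounds are proved for $V_\eps$, uniformly in $\eps$, and reach \eqref{FKrep} through Fatou's lemma. We need neither sample continuity of $g\mapsto\langle V,g^2\rangle$ nor any approximation theorem for eigenvalues.

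\item \emph{No sum over exit times.} Subtracting $|x|/t$ from the potential costs only $e^{O(t)}$ in H\"older's inequality. A single eigenvalue on all of $\R^d$ then controls \eqref{FKrep}, and we bound it by a first moment computation. The penalty plays a role similar to that of the time-dependent weights in \cite{HaL}.
\end{enumerate}

We keep several ideas of \cite{Chen}: the rescaling, Gaussian concentration on the Sobolev sphere, the removal of an initial time interval by H\"older's inequality, Slepian's lemma in the lower bound, and the identification of the constant by dilation. Lemma~\ref{IMS} is a form of IMS localization \cite[Section~3.1]{CFKS}, the principle that also underlies the box decomposition of \cite{GK}.

No result of \cite{Chen} or of its successors is used. Beyond basic analysis and probability, we quote four textbook facts, stated in Section~\ref{S2}.

\section{Gaussian supremum}\label{S2}

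We treat the three theorems together. Let $V$ be any nonzero real multiple of a field in Theorem~\ref{T1}, \ref{T2} or~\ref{T3}, and let $\gamma$ be its covariance. Thus $\theta$ is absorbed in $V$, and whatever we prove for $V$ also holds for its nonzero multiples. Translating the field, we may take $x=0$.

Put $\gamma_\infty=c(\gamma)|\cdot|^{-\alpha}$ in the first case and $\gamma_\infty=\gamma$ in the other two. This kernel is nonnegative and homogeneous of degree $-\alpha$. Its Fourier transform is a positive multiple of the locally integrable function $|\xi|^{\alpha-d}$, $\prod_j|\xi_j|^{1-2H_j}$ or $1$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
\gamma_\infty*f\ \text{ is bounded and vanishes at infinity, for every Schwartz function }f.
\end{equation}
The rescaled covariances $\gamma_a=a^{-\alpha}\gamma(\cdot/a)$, $a\ge1$, satisfy
\begin{equation}\label{close}
|\gamma_a-\gamma_\infty|\le\eta(a)(1+\gamma_\infty),\qquad\text{with $\eta$ bounded and }\lim_{a\to\infty}\eta(a)=0.
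\end{equation}
Indeed, in the first case $|\gamma-\gamma_\infty|\le\delta\gamma_\infty+C_\delta$ for each $\delta>0$, so $|\gamma_a-\gamma_\infty|\le\delta\gamma_\infty+C_\delta a^{-\alpha}$. In the other cases $\gamma_a=\gamma_\infty$. Let $p_s$ be the density of $B_s$ under $\P_0$. Homogeneity, \eqref{RL} and \eqref{close} give
\begin{equation}\label{heat}
\big\|\,|\gamma_a|*p_s\big\|_\infty\le C(1+s^{-\alpha/2}),\qquad a\ge1,\ s>0.
\end{equation}

Let $D_r$ be the open ball of radius $r$ about $0$, and write $g_a=a^{d/2}g(a\,\cdot)$. For open $D\subset\R^d$ set
\[
\cF(D)=\{g\in C_c^\infty(D):\|g\|_2=1\},\qquad
\cG(D)=\{g\in C_c^\infty(D):\|g\|_2^2+\tfrac12\|\nabla g\|_2^2=1\}.
\]
Define
\[
\sigma(g)^2=\iint\gamma_\infty(x-y)g^2(x)g^2(y)\,dx\,dy,\qquad
\sigma=\sup_{g\in\cG(\R^d)}\sigma(g)=\sup_{g\in\cF(\R^d)}\frac{\sigma(g)}{1+\frac12\|\nabla g\|_2^2}.
\]
Lemma~\ref{var} shows that $0<\sigma<\infty$ and that each of the three theorems amounts to
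\begin{equation}\label{goal}
\lim_{t\to\infty}\frac{\log\E_0e^{I_t}}{tL(t)}=1\quad\text{a.s.},\qquad\text{where }L(t)=(2d\sigma^2\log t)^{2/(4-\alpha)}.
\end{equation}
Replacing $V$ by $\theta V$ multiplies $L$ by $|\theta|^{4/(4-\alpha)}$.

For a continuous function $v$ on $\R^d$ put
\[
\cE_v(g)=\langle v,g^2\rangle-\tfrac12\|\nabla g\|_2^2,\qquad
\lambda_v(D)=\sup_{g\in\cF(D)}\cE_v(g),\qquad
T_t^vf(x)=\E_x\big[e^{\int_0^tv(B_s)ds}f(B_t)\big].
\]
Since our potentials are locally bounded, all suprema over $g$ below can be taken over fixed countable subsets. The four facts that we quote are as follows.

\smallskip
\emph{Feynman--Kac formula} \cite[Chapter~3]{CZ}. If $B$ is killed on leaving $D_R$, then $T^v_t$ becomes the self-adjoint semigroup on $L^2(D_R)$ whose generator has as its form the closure of $\cE_v$ on $C_c^\infty(D_R)$. The norm of this semigroup is $e^{t\lambda_v(D_R)}$, and the spectral measure of $g\in\cF(D_R)$ is a probability measure with mean $\cE_v(g)$. Monotone convergence as $R\to\infty$ and Jensen's inequality therefore give, respectively,
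\begin{align}
\langle f_1,T_t^vf_2\rangle&\le e^{t\lambda_v(\R^d)}\|f_1\|_2\|f_2\|_2,&&f_1,f_2\ge0,\label{FKup}\\
\langle|g|,T_t^v|g|\rangle&\ge e^{t\cE_v(g)},&&g\in\cF(\R^d).\label{FKlow}
\end{align}

\emph{Khas'minskii's lemma} \cite[Chapter~3]{CZ}. If $k\ge0$ and $\sup_x\E_x\int_0^\delta k(B_s)\,ds\le\frac12$, then $\sup_x\E_x\exp\{\int_0^tk(B_s)\,ds\}\le2^{\lceil t/\delta\rceil}$.

\smallskip
\emph{Gaussian concentration} \cite[Theorem~2.1.1]{AT}. If $S$ is the supremum of a countable, a.s.\ bounded, centered Gaussian family with variances at most $s^2$, then $\P\{S>\E S+y\}\le e^{-y^2/(2s^2)}$ for $y>0$.

\smallskip
\emph{Slepian's lemma} \cite[Theorem~2.2.1]{AT}. If $(Y_i)$ and $(Y_i')$ are centered Gaussian vectors with $\E Y_i^2=\E Y_i'^2$ and $\E Y_iY_j\le\E Y_i'Y_j'$, then $\P\{\max_iY_i\le y\}\le\P\{\max_iY'_i\le y\}$ for all $y$.

\subsection{Exponential moment bounds}

For $a\ge1$ and $\eps>0$ consider the continuous field
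\[
X(x)=X_{a,\eps}(x)=a^{-\alpha/2}V_\eps(x/a).
\]
Its covariance is $\gamma_a*l_{a\eps}*l_{a\eps}$, and $X_{1,\eps}=V_\eps$. The first lemma is a standard application of Khas'minskii's lemma.

\begin{lemma}\label{moment}
For all $\theta\in\R$ and $t>0$, the quantity $\E\,\E_x\exp\{\theta\int_0^tX(B_s)\,ds\}$ is bounded uniformly in $x$, $a$ and $\eps$.
\end{lemma}

\begin{proof}
Let $k$ be the absolute value of the covariance of $X$. Integrate out $X$ and apply Jensen's inequality to $dr/t$. This bounds the quantity by
\[
\E_0\exp\Big\{\theta^2\int_0^t\!\!\int_0^tk(B_{r+s}-B_r)\,ds\,dr\Big\}\le\E_0\exp\Big\{\theta^2t\int_0^tk(B_s)\,ds\Big\}.
\]
By \eqref{heat}, $\sup_x\E_x\int_0^\delta k(B_s)\,ds\le C(\delta+\delta^{1-\alpha/2})$. So Khas'minskii's lemma applies to $\theta^2tk$ with a $\delta$ that does not depend on $a$ or $\eps$.
\end{proof}

The next lemma takes the place of the entropy estimate.

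\begin{lemma}\label{CS}
For every $r>0$, $\ \sup_{a,\eps}\E e^{2\lambda_X(D_r)}<\infty$.
\end{lemma}

\begin{proof}
Let $g\in\cF(D_r)$. Then $\int g^2(x)\E_xg^2(B_1)\,dx\le\|p_1\|_\infty\le1$. Hence, by \eqref{FKlow} and Cauchy--Schwarz,
\[
e^{2\cE_X(g)}\le\Big(\int_{D_r}\E_x\big[|g(x)g(B_1)|\,e^{\int_0^1X(B_s)ds}\big]dx\Big)^2\le\int_{D_r}\E_xe^{2\int_0^1X(B_s)ds}\,dx .
\]
The right side does not involve $g$. Take the supremum over $g$ and apply Lemma~\ref{moment}.
\end{proof}

\subsection{Consequences of the moment bounds}

We first obtain a bound with the sharp exponent on a small ball.

\begin{lemma}\label{local}
Let $b>\sigma$ and $r>0$. For all sufficiently large $a$,
\[
\sup_{\eps>0}\E\big(\lambda_{V_\eps}(D_{r/a})-a^2\big)_+^{d+1}\le\exp\Big\{-\frac{a^{4-\alpha}}{2b^2}\Big\}.
\]
\end{lemma}

\begin{proof}
Put
\[
y=a^{2-\alpha/2}\ge1,\qquad\Lambda=1\vee\lambda_X(D_r),\qquad S=\sup_{g\in\cG(D_r)}\langle X,g^2\rangle .
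\]
By Lemma~\ref{CS}, every moment of $\Lambda$ is bounded uniformly in $a$ and $\eps$. For $g\in C_c^\infty(D_r)$ we have $\langle X,g^2\rangle\le\Lambda\|g\|_2^2+\frac12\|\nabla g\|_2^2$. It follows that $S\le\Lambda$ and $\lambda_{X/y}(D_r)\le\Lambda$. Moreover $S\le y$ implies $\lambda_{X/y}(D_r)\le1$. The substitution $g\mapsto g_a$ shows that $\lambda_{V_\eps}(D_{r/a})=a^2\lambda_{X/y}(D_r)$. Therefore
\begin{equation}\label{dom}
\big(\lambda_{V_\eps}(D_{r/a})-a^2\big)_+\le a^2\Lambda\,\mathbf 1_{\{S>y\}}.
\end{equation}
Mollification averages over translates, so it does not increase variance. Thus, by \eqref{close}, for $g\in\cG(D_r)$,
\[
\Var\langle X,g^2\rangle\le\iint\gamma_a(x-x')g^2(x)g^2(x')\,dx\,dx'\le\sigma^2+\eta(a)(1+\sigma^2).
\]
Since $\E S\le\E\Lambda\le C$, Gaussian concentration gives $\P\{S>y\}\le\exp\{-(1-o(1))y^2/(2\sigma^2)\}$ as $a\to\infty$, uniformly in $\eps$. Choose $p>1$ with $p\sigma^2<b^2$. By \eqref{dom} and H\"older's inequality, the expectation in the statement is at most $Ca^{2d+2}\P\{S>y\}^{1/p}$. This is below $e^{-y^2/(2b^2)}$ for large $a$.
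\end{proof}

A deterministic inequality takes us from small balls to the whole space.

\begin{lemma}\label{IMS}
Let $v$ be continuous, $D\subset D_1$ open, $\chi\in\cF(D)$, $n\ge1$ and $A\in\R$. Then
\[
\lambda_{v-|\cdot|/n}(\R^d)\le A+1+\tfrac12\|\nabla\chi\|_2^2+\|\chi\|_\infty^2\int_{\R^d}\Big(\lambda_v(z+D)-A-\frac{|z|}n\Big)_+dz .
\]
\end{lemma}

\begin{proof}
For $g\in\cF(\R^d)$ put $f^z=g\,\chi(\cdot-z)$. The function $z\mapsto\|f^z\|_2^2$ is a probability density bounded by $\|\chi\|_\infty^2$. Since $\int\chi\nabla\chi=0$, we also have $\int\|\nabla f^z\|_2^2\,dz=\|\nabla g\|_2^2+\|\nabla\chi\|_2^2$. Finally $f^z$ is supported in $z+D$, where $|x|\ge|z|-1$. Hence
\[
\cE_{v-|\cdot|/n}(g)-\tfrac12\|\nabla\chi\|_2^2=\int\cE_{v-|\cdot|/n}(f^z)\,dz
\le A+1+\int\Big(\lambda_v(z+D)-A-\frac{|z|}n\Big)\|f^z\|_2^2\,dz ,
\]
and the claim follows.
\end{proof}

From now on $n$ runs through the powers of $2$. By a diagonal argument, fix a sequence $\eps_j\to0$ such that, $\P\otimes\P_0$-a.s., $I_t^{\eps_j}\to I_t$ for every rational $t$. Define
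\[
\lambda_n^*(V)=\liminf_{j\to\infty}\lambda_{V_{\eps_j}-|\cdot|/n}(\R^d).
\]
For a parameter $b>0$ we shall use the scale $a=a(n)$ given by
\begin{equation}\label{scale}
a^{4-\alpha}=2db^2\log n,\qquad\text{that is,}\qquad a^2=(b/\sigma)^{4/(4-\alpha)}L(n).
\end{equation}

\begin{proposition}\label{global}
Almost surely, $\limsup_{n\to\infty}\lambda^*_n(V)/L(n)\le1$.
\end{proposition}

\begin{proof}
Fix $b>b'>\sigma$, $r>0$ and $\psi\in\cF(D_1)$, and let $a$ be as in \eqref{scale}. For large $n$, apply Lemma~\ref{IMS} with $v=V_\eps$, $D=D_{r/a}$, $\chi=\psi_{a/r}$ and $A=a^2$:
\[
\lambda_{V_\eps-|\cdot|/n}(\R^d)\le a^2\Big(1+\frac{\|\nabla\psi\|_2^2}{2r^2}\Big)+1+R_{n,\eps},
\]
where $R_{n,\eps}\ge0$ is the last term in that lemma. The law of $\lambda_{V_\eps}(z+D)$ does not depend on $z$, and $\int(w-|z|/n)_+dz=C_dn^dw_+^{d+1}$ for real $w$. So Lemma~\ref{local}, applied with $b'$, gives
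\[
\E R_{n,\eps}\le Ca^dn^d\,\E\big(\lambda_{V_\eps}(D_{r/a})-a^2\big)_+^{d+1}\le Ca^dn^{d-d(b/b')^2}
\]
for large $n$, uniformly in $\eps$. The bound is summable over powers of $2$. By Fatou's lemma, $\sum_n\liminf_jR_{n,\eps_j}$, taken over large $n$, has finite mean. Its terms therefore tend to $0$ a.s. Now let $r\to\infty$ and $b\downarrow\sigma$ along sequences.
\end{proof}

\section{Upper bounds}

We prove that
\begin{equation}\label{upper}
\limsup_{t\to\infty}\frac{\log\E_0e^{I_t}}{tL(t)}\le1\qquad\text{a.s.}
\end{equation}
Fix $p>1$ and define $q$ by $1/p+2/q=1$. For a given $n$ and $t>1$ put
\[
J_t=p(I_t-I_1)-\frac1n\int_1^t|B_s|\,ds-|B_t| ,
\]
and define $J_t^\eps$ in the same way from $I^\eps$. With $v=pV_\eps-|\cdot|/n$, the Markov property at time $1$ and \eqref{FKup} yield
\[
\E_0e^{J_t^\eps}=\big\langle p_1,T^v_{t-1}e^{-|\cdot|}\big\rangle\le C_d\,e^{(t-1)\lambda_v(\R^d)}.
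\]
By Fatou's lemma along $\eps_j$, almost surely
\[
\E_0e^{J_t}\le C_d\,e^{(t-1)\lambda_n^*(pV)}
\]
for all $n$ and all rational $t>1$. Since $J$ is continuous, a second use of Fatou's lemma extends this to all real $t>1$.

Given $t$, choose $n$ with $n/2<t\le n$ and let $M_n=\max_{s\le n}|B_s|$. Then $I_t\le I_1+2M_n+J_t/p$, so
\[
\E_0e^{I_t}\le\big(\E_0e^{qI_1}\big)^{1/q}\big(\E_0e^{2qM_n}\big)^{1/q}\big(\E_0e^{J_t}\big)^{1/p}.
\]
The first factor does not depend on $t$, and it is a.s.\ finite by Lemma~\ref{moment} and Fatou's lemma. The second is $e^{O(t)}$ by the reflection principle. Since $L(n)\sim L(t)\to\infty$, Proposition~\ref{global} for $pV$ bounds the left side of \eqref{upper} by $p^{4/(4-\alpha)-1}$. Letting $p\downarrow1$ proves \eqref{upper}.

\section{Lower bounds}

It remains to prove that
\begin{equation}\label{lower}
\liminf_{t\to\infty}\frac{\log\E_0e^{I_t}}{tL(t)}\ge1\qquad\text{a.s.}
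\end{equation}
Fix $0<b<\sigma$. Choose $g\in\cF(\R^d)$ and $c\in(0,1)$ with
\begin{equation}\label{choice}
c\,\sigma(g)>b\big(1+\tfrac12\|\nabla g\|_2^2\big).
\end{equation}
Let $a$ be as in \eqref{scale}, and put
\[
\tau=\lfloor n/\log n\rfloor,\qquad N_n=\Z^d\cap D_\tau,\qquad g^z=g_a(\cdot-z).
\]
For a single test function, $\cE_V(g^z)=\langle V,(g^z)^2\rangle-\frac12\|\nabla g^z\|_2^2$ is a well-defined Gaussian variable.

\begin{lemma}\label{peak}
Almost surely, $\max_{z\in N_n}\cE_V(g^z)\ge a^2$ for all large $n$.
\end{lemma}

\begin{proof}
Let $Y_z=a^{-\alpha/2}\langle V,(g^z)^2\rangle$ and $f=g^2*g^2(-\,\cdot)$. Then $\Cov(Y_z,Y_{z'})=(\gamma_a*f)(a(z-z'))$. By \eqref{RL} and \eqref{close}, $\gamma_a*f$ converges uniformly to $\gamma_\infty*f$, which vanishes at infinity. So the common standard deviation $s_n$ of the $Y_z$ tends to $\sigma(g)$, and the correlations between distinct $Y_z$ are at most some $\rho_n\in[0,1]$ with $\rho_n\to0$.

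Let $Z$ and $Z_z$, $z\in N_n$, be independent standard normal variables, and put $m=\sqrt{2d\log n}$. Compare $Y_z/s_n$ with $\sqrt{1-\rho_n}\,Z_z+\sqrt{\rho_n}\,Z$ by Slepian's lemma. As $\#N_n=n^{d+o(1)}$ and $\P\{Z>cm\}=n^{-dc^2+o(1)}$,
\begin{align*}
\P\Big\{\max_{z\in N_n}Y_z\le s_n\big(c\sqrt{1-\rho_n}-\sqrt{\rho_n}\big)m\Big\}
&\le\P\Big\{\max_{z\in N_n}Z_z\le cm\Big\}+\P\{Z\le-m\}\\
&\le\exp\big\{-n^{d(1-c^2)+o(1)}\big\}+n^{-d}.
\end{align*}
This is summable over powers of $2$. By Borel--Cantelli and \eqref{choice}, a.s.\ $\max_zY_z\ge bm(1+\frac12\|\nabla g\|_2^2)$ for large $n$. To conclude, note that $bm=a^{2-\alpha/2}$ and $\cE_V(g^z)=a^{\alpha/2}Y_z-\frac12a^2\|\nabla g\|_2^2$.
\end{proof}

Let $n$ be large, $z\in N_n$ and $n/2<t\le n$. The support of $g^z$ lies in $D_{2\tau}$, where $p_\tau\ge(2\pi\tau)^{-d/2}e^{-2\tau}$, and $\|g^z\|_\infty^2\le Ca^d$. Hence $p_\tau(x)\ge e^{-n}|g^z(x)g^z(x')|$ for all $x,x'$. The Markov property and \eqref{FKlow} give
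\[
\E_0e^{I^\eps_t-I^\eps_\tau}=\big\langle p_\tau,T^{V_\eps}_{t-\tau}1\big\rangle
\ge e^{-n}\big\langle|g^z|,T^{V_\eps}_{t-\tau}|g^z|\big\rangle
\ge\exp\big\{-n+(t-\tau)\cE_{V_\eps}(g^z)\big\}.
\]
Let $\eps\to0$. On the right, $\cE_{V_\eps}(g^z)\to\cE_V(g^z)$ in $L^2(\P)$. The left side converges in $L^1(\P)$ to $\E_0e^{I_t-I_\tau}$, because $e^{I_t^\eps-I_\tau^\eps}$ is bounded in $L^2(\P\otimes\P_0)$ by Lemma~\ref{moment} and Cauchy--Schwarz.

Now fix $p,q>1$ with $1/p+1/q=1$. By Lemma~\ref{peak} and H\"older's inequality, almost surely, for all large rational $t$,
\[
(t-\tau)a^2-n\le\log\E_0e^{I_t-I_\tau}\le\frac1p\log\E_0e^{pI_t}+\frac1q\log\E_0e^{-qI_\tau}.
\]
By \eqref{upper} for $-qV$, the last term is eventually at most $C\tau L(\tau)=o(tL(t))$. Using \eqref{scale} and letting $b\uparrow\sigma$, we obtain
\[
\liminf_{t\to\infty,\ t\in\mathbb Q}\frac{\log\E_0e^{pI_t}}{tL(t)}\ge p\qquad\text{a.s.}
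\]
Applied to $V/p$, this bounds the lower limit in \eqref{lower}, taken along the rationals, from below by $p^{1-4/(4-\alpha)}$. Let $p\downarrow1$.

Finally, \eqref{upper} for $2V$ shows that a.s.\ $t\mapsto\E_0e^{2I_t}$ is locally bounded on some half-line $(t_0,\infty)$. By uniform integrability, $t\mapsto\E_0e^{I_t}$ is continuous there, so the restriction to rational $t$ can be dropped. This proves \eqref{lower}, hence \eqref{goal} and Theorems~\ref{T1}, \ref{T2} and~\ref{T3}. \qed

\appendix
\section{}

The two lemmas below use only the properties of the kernels listed up to \eqref{heat}.

\subsection{Brownian integral as a limit}

\begin{lemma}\label{limit}
The limit \eqref{I} exists in $L^2(\P\otimes\P_x)$ and has a version that is continuous in $t$.
\end{lemma}

\begin{proof}
Let $\mu$ be the spectral measure of $V$, normalized so that $\Var\langle V,\varphi\rangle=\int|\hat\varphi|^2d\mu$, where $\hat\varphi(\xi)=\int e^{i\xi\cdot x}\varphi(x)\,dx$. Then $\int e^{-s|\xi|^2/2}\mu(d\xi)=\gamma*p_s(0)$. By \eqref{heat}, the function
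\[
K_t(\xi)=\E_x\Big|\int_0^te^{i\xi\cdot B_s}ds\Big|^2=\int_0^t\!\!\int_0^te^{-|r-s||\xi|^2/2}\,dr\,ds
\]
satisfies $\int K_t\,d\mu\le C(t^2+t^{2-\alpha/2})$. Dominated convergence gives
\[
\E\,\E_x(I_t^\eps-I_t^{\eps'})^2=\int|\hat l(\eps\xi)-\hat l(\eps'\xi)|^2K_t(\xi)\,\mu(d\xi)\to0\qquad(\eps,\eps'\to0).
\]
In the same way $\E\,\E_x(I_{t+\delta}-I_t)^2=\int K_\delta\,d\mu\le C\delta^{2-\alpha/2}$ for $\delta\le1$. Since $2-\alpha/2>1$, Kolmogorov's continuity criterion applies.
\end{proof}

\subsection{Variations}

\begin{lemma}\label{var}
We have $0<\sigma<\infty$ and $(2d\sigma^2)^{2/(4-\alpha)}=h_{d,\alpha}(\kappa)$, where $\kappa$ is the least constant such that
\[
\sigma(g)^2\le\kappa\|g\|_2^{4-\alpha}\|\nabla g\|_2^\alpha,\qquad g\in W^{1,2}(\R^d).
\]
For $V$ in Theorem~\ref{T1}, and for $\theta V$ in Theorems~\ref{T2} and~\ref{T3}, $\kappa$ equals $c(\gamma)\kappa(d,\alpha)$, $\theta^2C_H\tilde\kappa(d,H)$ and $\theta^2/\sqrt3$, respectively. In the last case $h_{1,1}(\kappa)=\frac12(\frac32)^{2/3}\theta^{4/3}$.
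\end{lemma}

\begin{proof}
Clearly $\sigma>0$. The spectral measure $\mu_\infty$ of $\gamma_\infty$ satisfies
\[
\int\frac{\mu_\infty(d\xi)}{1+|\xi|^2/2}=\int_0^\infty e^{-s}\gamma_\infty*p_s(0)\,ds=C\int_0^\infty e^{-s}s^{-\alpha/2}ds<\infty .
\]
For $g\in\cG(\R^d)$ we have $|\widehat{g^2}(\xi)|\le1$ and $|\xi||\widehat{g^2}(\xi)|\le2\|g\|_2\|\nabla g\|_2\le\sqrt2$. So $\sigma(g)^2=\int|\widehat{g^2}|^2d\mu_\infty$ is bounded on $\cG(\R^d)$, and $\sigma<\infty$.

Any $g\in W^{1,2}$ is a limit of test functions both in $W^{1,2}$ and a.e. Since $\gamma_\infty\ge0$, Fatou's lemma shows that $\kappa=\sup_{g\in\cF(\R^d)}\sigma(g)^2/\|\nabla g\|_2^\alpha$. Now $\sigma(g_a)=a^{\alpha/2}\sigma(g)$ and $\|\nabla g_a\|_2=a\|\nabla g\|_2$ for all $a>0$. Optimizing first over dilations, we get
\[
\sigma=\sqrt\kappa\,\sup_{w>0}\frac{w^{\alpha/2}}{1+w^2/2}
=\sqrt\kappa\Big(\frac{4-\alpha}4\Big)^{(4-\alpha)/4}\Big(\frac\alpha2\Big)^{\alpha/4},
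\]
with the maximum at $w^2=2\alpha/(4-\alpha)$. This is the asserted identity.

The first two values of $\kappa$ hold by definition. The third is a classical inequality of Sz.-Nagy \cite{Nagy}, which can be checked as follows. For $g\in\cF(\R)$ let $F(x)=\int_{-\infty}^xg^2-\frac12$. Then $\int g^2F^2=\frac1{12}$, and
\[
\int g^4=\int g^2F'=-2\int g'gF\le\frac{2\|g'\|_2}{\sqrt{12}}=\frac{\|g'\|_2}{\sqrt3}.
\]
Equality holds for $g=1/(\sqrt2\cosh x)\in W^{1,2}(\R)$, for which $\|g\|_2=1$ and $\int g^4=\|g'\|_2^2=\frac13$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler and J.~E. Taylor (2007). \emph{Random Fields and Geometry}. Springer, New York.

\bibitem{CM} R.~A. Carmona and S.~A. Molchanov (1995). Stationary parabolic Anderson model and intermittency. \emph{Probab. Theory Related Fields} \textbf{102} 433--453.

\bibitem{CCGT} P. Chakraborty, X. Chen, B. Gao and S. Tindel (2018). Quenched asymptotics for a 1-d stochastic heat equation driven by a rough spatial noise. arXiv:1810.04212.

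\bibitem{Chen12} X. Chen (2012). Quenched asymptotics for Brownian motion of renormalized Poisson potential and for the related parabolic Anderson models. \emph{Ann. Probab.} \textbf{40} 1436--1482.

\bibitem{Chen} X. Chen (2014). Quenched asymptotics for Brownian motion in generalized Gaussian potential. \emph{Ann. Probab.} \textbf{42} 576--622.

\bibitem{CZ} K.~L. Chung and Z. Zhao (1995). \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer, Berlin.

\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W. Kirsch and B. Simon (1987). \emph{Schr\"odinger Operators}. Springer, Berlin.

\bibitem{GK} J. G\"artner and W. K\"onig (2000). Moment asymptotics for the continuous parabolic Anderson model. \emph{Ann. Appl. Probab.} \textbf{10} 192--217.

\bibitem{GKM} J. G\"artner, W. K\"onig and S.~A. Molchanov (2000). Almost sure asymptotics for the continuous parabolic Anderson model. \emph{Probab. Theory Related Fields} \textbf{118} 547--573.

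\bibitem{GL} P.~Y. Gaudreau Lamarre (2020). Phase transitions in asymptotically singular Anderson Hamiltonian and parabolic model. arXiv:2008.08116.

\bibitem{HaL} M. Hairer and C. Labb\'e (2015). A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$. \emph{Electron. Commun. Probab.} \textbf{20}, no.~43.

\bibitem{HL} Y.-S. Hsu and C. Labb\'e (2021). Asymptotic of the smallest eigenvalues of the continuous Anderson Hamiltonian in $d\le3$. arXiv:2108.12230.

\bibitem{KKY} K. Kim, U. Kim and J. Yi (2026). Limit theorems for the one-dimensional parabolic Anderson model with white noise potential. arXiv:2609.19971.

\bibitem{KPZ} W. K\"onig, N. Perkowski and W. van Zuijlen (2020). Longtime asymptotics of the two-dimensional parabolic Anderson model with white-noise potential. arXiv:2009.11611.

\bibitem{Pastur} L.~A. Pastur (1977). The behavior of certain Wiener integrals as $t\to\infty$ and the density of states of Schr\"odinger equations with random potential. \emph{Teoret. Mat. Fiz.} \textbf{32} 88--95.

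\bibitem{Nagy} B. Sz.-Nagy (1941). \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung. \emph{Acta Sci. Math. (Szeged)} \textbf{10} 64--74.

\end{thebibliography}
\end{document}
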